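# Chaotic motions for the Vlasov equation: a direct proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Bessi has shown that, if the one-particle Lagrangian has a Birkhoff region of instability, the Vlasov equation on the circle has solutions which start from any prescribed distribution and visit any prescribed sequence of Mather sets of that region. We give a short proof by unconstrained minimization. Its core is one inequality, which shows that all the particles of a minimizer gather together, not only most of them. The estimates come out in $L^\infty$, and the transition times do not depend on the initial distribution.

## Introduction

Let $S^1=\mathbf R/\mathbf Z$ and $I=[0,1)$. A cloud of particles on the circle is described by a path $t\mapsto\sigma_t\in L^2(I)$, where $\sigma_tz\in\mathbf R$ is the lifted position of the particle with label $z$. We study the Vlasov equation in the form
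$$\ddot\sigma_tz=-V'(t,\sigma_tz)-\int_IW'(\sigma_tz-\sigma_tz')\,dz'. \tag{ODE}$$
The hypotheses are those of Bessi [5]:

- $V\in C^2(S^1\times S^1)$ and $W\in C^2(S^1)$.
- $W$ is even, vanishes on $\mathbf Z$ and is negative elsewhere, and $W''(0)<0$.

A lone particle has Lagrangian $L(t,x,v)=\frac12v^2-V(t,x)$. For $c\in\mathbf R$ we put $L_c=L-cv$. All curves are lifted to $\mathbf R$, and the *translates* of a curve $q$ are the curves $q(\cdot+n)+l$ with $n,l\in\mathbf Z$.

**Definitions.** A curve is *$c$-minimal* if, on each compact interval, it minimizes $\int L_c\,dt$ among the absolutely continuous curves with the same endpoints modulo $1$. The $c$-minimal curves defined on $\mathbf R$ form the set $\mathcal G(c)$. The orbits in their $\alpha$- and $\omega$-limits form the set $\mathrm{Lim}(c)$. These are the $C^1_{loc}$ limits of translates $q(\cdot+n_j)+l_j$, with $q\in\mathcal G(c)$ and $|n_j|\to\infty$.

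As in Mather [10], $-\alpha(c)$ is the least value of $\int L_c\,d\mu$ over the probability measures on $S^1\times S^1\times\mathbf R$ invariant under the Euler–Lagrange flow of $L$. The *Mather set* $\mathcal M(c)$ consists of the orbits lying in the closure of the union of the supports of the minimizing measures.

An interval $J$ is a *Birkhoff region of instability* if, for each $c\in J$, there is $(\tau,\xi)\in[0,1)\times S^1$ such that no $q\in\mathcal G(c)$ has $q(\tau)=\xi$ modulo $1$.

Let $|x|_{S^1}$ be the distance from $x$ to $\mathbf Z$. Given a path $\sigma$, we write $\gamma_z(t)=\sigma_tz$. We set
$$d_t(\gamma,q)=|\gamma(t)-q(t)|_{S^1}+|\dot\gamma(t)-\dot q(t)|,\qquad d_t(\sigma,q)=\operatorname*{ess\,sup}_{z\in I}d_t(\gamma_z,q).$$

**Theorem 1.** *Let $J$ be a Birkhoff region of instability. There are functions $T\colon J\times J\to\mathbf N$ and, for $\epsilon>0$, $T_\epsilon\colon J\to\mathbf N$ with the following property. Let $M\in L^2(I)$ be nondecreasing. For $i\ge0$, let $c_i\in J$, $\epsilon_i>0$ and $t_i',t_i''>0$ satisfy*
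$$t_i''-t_i'\ge T_{\epsilon_i}(c_i),\qquad t_{i+1}'-t_i''\ge T(c_i,c_{i+1}).$$
*Then there are a solution $\sigma$ of (ODE) on $[0,+\infty)$ with $\sigma_0=M$ and times $t_i\in(t_i',t_i'')$ such that*
$$\inf_{q\in\mathcal M(c_i)}d_{t_i}(\sigma,q)\le\epsilon_i\quad\text{for all }i. \tag{1}$$
*If $c_i=c_\infty$ for all large $i$, then moreover*
$$\lim_{t\to+\infty}\ \inf_{q\in\mathrm{Lim}(c_\infty)}d_t(\sigma,q)=0. \tag{2}$$

This contains theorem 2 of [5], whose assertion on the $\omega$-limit is made explicit in lemma 3.8 there and corresponds to (2). In [5], closeness is measured by the 2-Wasserstein distance of the positions plus the $L^2$ distance of the speeds. That sum is at most $2d_t$, so it suffices to use $T_{\epsilon/2}$.

The proof in [5] builds on Gangbo and Tudorascu [8]. It approximates by finitely many particles, develops weak KAM theory on the Wasserstein space, and deduces that minimal clouds concentrate in $L^2$. Concentration in $L^2$ allows a small mass of stray particles. To change the class $c$, that proof therefore attaches an auxiliary curve to the cloud, minimizes under constraints, and then has to show that the constraints are inactive.

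We need none of these steps, because there are no stray particles. A minimizer gains nothing if one particle joins another, and gains nothing if the whole cloud joins one particle. Adding the two inequalities gives lemma 2.3, which controls every particle. We can then change $c$ as one does for a single particle, by a force which acts only where there are no particles.

That way of changing $c$ is due to Mather [11] and Bernard [3]. Our force is Bernard's step form after an integration by parts, and lemmas 3.1 and 3.2 follow section 2 of [3]. The optimality of each particle against the mean field is a known principle of variational mean field games; see [2], and [12] for pairwise interactions. Collapsing the cloud onto one particle is used in lemma 2.13 of [5], and monotone parametrizations in [8]. The comparison by maxima and minima which yields (2) is classical [1]. Apart from textbook analysis, the only result we use without proof is the weak KAM theorem for one particle.

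Section 1 collects preliminaries. In section 2 we show that the particles of a minimizer move together, and in section 3 we prove theorem 1.

## §1. Notation and preliminaries

We put $w=-W\ge0$. We need two facts about monotone functions.

**(M1)** The nondecreasing rearrangement $X^*$ of $X\in L^2(I)$ has the same law as $X$, and $\|X^*-Y^*\|_{L^2}\le\|X-Y\|_{L^2}$. This is the inequality $\int XY\le\int X^*Y^*$ of [9].

**(M2)** If nondecreasing functions $X_n$ converge weakly to $X$ in $L^2(I)$, then $X$ is nondecreasing and $X_n\to X$ a.e. Indeed, the nondecreasing functions form a closed convex set, and $X_n(z)$ lies between the averages of $X_n$ on $[z-h,z]$ and on $[z,z+h]$.

The following is Fathi's weak KAM theorem [7] in its time-periodic version [4], [6]. The function $-u$ is a forward weak KAM solution at time $0$.

**Proposition 1.1.** *For each $c\in\mathbf R$ there is $u\in C(S^1)$ such that*
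$$E_a^b(\gamma):=\int_a^b[L_c(t,\gamma,\dot\gamma)+\alpha(c)]\,dt+u(\gamma(b))-u(\gamma(a))\ge0$$
*for all integers $a<b$ and all absolutely continuous $\gamma$. Moreover, there is a curve $p_0\colon[0,+\infty)\to\mathbf R$ with $E_0^b(p_0)=0$ for all $b$.*

A curve on which every $E_a^b$ vanishes is called *calibrated*. It is $c$-minimal, hence a $C^2$ solution of $\ddot q=-V'(t,q)$.

**Lemma 1.2.** *Let $q\in\mathcal G(c)$ have bounded speed, and let $\epsilon>0$. Then $d_n(q,p)<\epsilon$ for some $n\in\mathbf N$ and $p\in\mathcal M(c)$.*

**Proof.** On $[0,n]$, compare $q$ with the curve which equals $p_0$ on $[1,n-1]$ and reaches the endpoints of $q$, modulo $1$, by segments of slope at most $1$ in modulus. This shows that $E_0^n(q)$ is bounded in $n$. Hence the time averages along $(t,q,\dot q)$ accumulate at an invariant probability measure $\mu$ with $\int L_c\,d\mu=-\alpha(c)$. The support of $\mu$ is invariant and lies in the closure of the orbit, so it meets the closure of $\{(0,q(n),\dot q(n))\}_{n\in\mathbf N}$ in $S^1\times S^1\times\mathbf R$. ∎

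## §2. The particles of a minimizer move together

**Definitions.** A *forcing* is a pair of functions $f\in C([0,+\infty)\times S^1)$ and $\kappa\in C^1([0,+\infty))$ such that $\dot\kappa(t)=\int_{S^1}f(t,x)\,dx$. We associate with it the Lagrangian
$$\ell(t,x,v)=L(t,x,v)-\kappa(t)v+\int_0^x[f(t,y)-\dot\kappa(t)]\,dy.$$
It is 1-periodic in $x$, and its Euler–Lagrange equation is $\ddot x=-V'+f$. Thus $f$ is an external force, and $\kappa(t)$ plays the role of $c$.

Fix also an integer horizon $N$ and a terminal cost $u\in C(S^1)$. For a curve $\gamma$ and a path $\sigma\in H^1([0,N],L^2(I))=L^2(I,H^1(0,N))$, set
$$A_a(\gamma)=\int_a^N\ell(t,\gamma,\dot\gamma)\,dt+u(\gamma(N)),$$
$$\mathcal A(\sigma)=\int_IA_0(\gamma_z)\,dz+\frac12\int_0^N\!\!\int_{I\times I}w(\sigma_tz-\sigma_tz')\,dz\,dz'\,dt.$$
A *minimizer* is a path which minimizes $\mathcal A$ among the paths with the same value at $t=0$. The right endpoint is free.

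**Lemma 2.1.** *If $M\in L^2(I)$ is nondecreasing, there is a minimizer with $\sigma_0=M$ and with every $\sigma_t$ nondecreasing.*

**Proof.** By (M1), replacing each $\sigma_t$ by $\sigma_t^*$ gives an $H^1$ path and does not increase $\|\dot\sigma_t\|_{L^2}$. All the other terms of $\mathcal A$, including the one with $\kappa(t)\frac d{dt}\int_I\sigma_t$, depend only on the laws of the $\sigma_t$. So there is a minimizing sequence with nondecreasing values.

This sequence is bounded in $H^1$, and a subsequence converges weakly. By (M2), it converges a.e. on $I$ for every $t$. The kinetic term is weakly lower semicontinuous, the term linear in the speed is weakly continuous, and the other terms converge by dominated convergence. ∎

Let $\sigma$ be any minimizer. We define its mean field, and the cost of a curve in that field, by
$$F(t,x)=\int_Iw(x-\sigma_tz)\,dz,\qquad B_a(\gamma)=A_a(\gamma)+\int_a^NF(t,\gamma(t))\,dt.$$
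We call $\gamma_z$ a *particle* of $\sigma$ if it minimizes $B_0$ among the curves with the same initial point. In this section, $C$ denotes constants which depend only on $V$, $W$ and the bound $K$ below.

**Lemma 2.2.** *For a.e. $z$, the curve $\gamma_z$ is a particle. Every particle $\gamma$ is $C^2$ and solves*
$$\ddot\gamma=-V'(t,\gamma)-\int_IW'(\gamma-\sigma_tz)\,dz+f(t,\gamma). \tag{2.1}$$
*If $|\kappa|,|f|\le K$ for $t\in[a,a+1]\subset[0,N]$, then $|\dot\gamma|,|\ddot\gamma|\le C$ on $[a,a+1]$.*

**Proof.** Let $\psi\in H^1(0,N)$ vanish at $0$, and let $I'\subset I$ be an interval. Since $w$ is even and bounded,
$$0\le\mathcal A(\sigma+\psi1_{I'})-\mathcal A(\sigma)=\int_{I'}[B_0(\gamma_z+\psi)-B_0(\gamma_z)]\,dz+O(|I'|^2).$$
The error comes from the pairs of labels in $I'\times I'$. By Lebesgue's differentiation theorem, the integrand is nonnegative for a.e. $z$. As $B_0$ is continuous on $H^1$, letting $\psi$ run through a countable dense set proves the first assertion.

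Formula (2.1) is the Euler–Lagrange equation of $B_0$, and it bounds $\ddot\gamma$. Now take $\psi(t)=\min\{(t-a)^+,1\}$. By periodicity in $x$,
$$0\le B_0(\gamma\pm\psi)-B_0(\gamma)\le\pm\int_a^{a+1}\dot\gamma\,dt+C.$$
So the mean of $\dot\gamma$ on $[a,a+1]$ is bounded. Together with the bound on $\ddot\gamma$, this bounds $\dot\gamma$. ∎

The next lemma is the main estimate. It involves the mean distance from $\gamma$ to the cloud,
$$D_\gamma(t)=\int_I|\gamma(t)-\sigma_tz|_{S^1}\,dz.$$

**Lemma 2.3.** *If $|\kappa|,|f|\le K$ for $t\in[a,a+1]\subset[0,N]$, then every particle $\gamma$ satisfies*
$$\Phi(\gamma):=\int_a^NF(t,\gamma(t))\,dt\le C\,D_\gamma(a).$$

**Proof.** Given two particles $\beta$ and $\beta'$, write $\beta(a)-\beta'(a)=l+r$ with $l\in\mathbf Z$ and $-\frac12\le r<\frac12$. We say that $\beta$ *joins* $\beta'$ when, on $[a,N]$, we replace $\beta$ by
$$\tilde\beta(t)=\beta'(t)+l+r\,(a+1-t)^+.$$
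Periodicity and the bound on $\dot\beta'$ in $[a,a+1]$ give
$$A_a(\tilde\beta)\le A_a(\beta')+C|r|,\qquad B_a(\tilde\beta)\le B_a(\beta')+C|r|.$$
Let $\bar A$ and $\bar\Phi$ be the averages of $A_a(\gamma_z)$ and $\Phi(\gamma_z)$ over $z\in I$.

First let $\gamma$ join $\gamma_z$. This cannot lower $B_0(\gamma)$. Averaging in $z$, we get
$$A_a(\gamma)+\Phi(\gamma)\le\bar A+\bar\Phi+CD_\gamma(a). \tag{2.2}$$

Next let every $\gamma_z$ join $\gamma$, with remainder $r_z$. This cannot lower $\mathcal A(\sigma)$, to which the interval $[a,N]$ contributes $\bar A+\frac12\bar\Phi$. The new curves with labels $z$ and $z'$ are within $|r_z|+|r_{z'}|$ on $S^1$ during $[a,a+1]$, and coincide on $S^1$ afterwards. So their total interaction is at most $CD_\gamma(a)$, and
$$\bar A+\tfrac12\bar\Phi\le A_a(\gamma)+CD_\gamma(a). \tag{2.3}$$

The sum of (2.2) and (2.3) is $\Phi(\gamma)\le\frac12\bar\Phi+2CD_\gamma(a)$. Finally, averaging (2.3) over all the particles and using the triangle inequality,
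$$\tfrac12\bar\Phi\le C\int_ID_{\gamma_z}(a)\,dz\le2CD_\gamma(a).\qquad∎$$

**Lemma 2.4.** *For all $K,\epsilon>0$ there is $R$ with the following property. If $|\kappa|,|f|\le K$ for $t\in[s-R,s]\subset[0,N]$, then any two particles $\gamma,\gamma'$ of a minimizer satisfy $d_s(\gamma,\gamma')\le\epsilon$.*

**Proof.** Below, $o(1)$ tends to $0$ as $R\to\infty$, at a rate depending only on $V$, $W$ and $K$. The function $\phi(t)=F(t,\gamma(t))$ is nonnegative, and it is $C$-Lipschitz on $[s-R,s]$ by lemma 2.2. Since $w>0$ off $\mathbf Z$, for each $\theta>0$ there is $C_\theta$ with $|x|_{S^1}\le\theta+C_\theta w(x)$. Hence
$$D_\gamma\le\theta+C_\theta\phi. \tag{2.4}$$

Lemma 2.3 at time $s-R$ gives $\int_{s-R}^s\phi\le C$. So $\phi(a)\le C/(R-1)$ for some $a\in[s-R,s-1]$, and $D_\gamma(a)=o(1)$ by (2.4). Lemma 2.3 at time $a$ now gives $\int_{s-1}^s\phi=o(1)$. By the Lipschitz bound and (2.4), both $\phi$ and $D_\gamma$ are $o(1)$ uniformly on $[s-1,s]$.

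The same holds for $\gamma'$. Since $|\gamma-\gamma'|_{S^1}\le D_\gamma+D_{\gamma'}$, the function $\gamma-\gamma'$ stays within $o(1)$ of a single integer on $[s-1,s]$. Its second derivative is bounded, so its first derivative is $o(1)$ too. ∎

**Definition.** Let $c\in\mathbf R$, and let $m,k$ be positive integers. A minimizer is *$(c,m)$-quiet at $k$* if $[k-m,k+m]\subset[0,N]$ and its forcing satisfies $|\kappa-c|\le\frac1m$ and $|f|\le\frac1m$ on this interval.

**Proposition 2.5.** *For each $m$, let $\sigma^m$ be a minimizer which is $(c,m)$-quiet at $k_m$. All the data of the minimum problem may depend on $m$. Then there is $q\in\mathcal G(c)$, of bounded speed, such that along a subsequence*
$$d_t(\gamma(k_m+\cdot),q)\to0,$$
*uniformly over the particles $\gamma$ of $\sigma^m$ and locally uniformly in $t$.*

**Proof.** Choose one particle of each $\sigma^m$, shift time by $k_m$, and subtract an integer so that its value at $0$ lies in $[0,1)$. By lemma 2.2 and the Ascoli–Arzelà theorem, a subsequence converges in $C^1_{loc}$ to a curve $q$ of bounded speed. By lemma 2.4, the convergence extends uniformly to all the particles.

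Let $\psi\in H^1_{loc}(\mathbf R)$ vanish for $t\le t_1$ and equal a fixed integer for $t\ge t_2$. Add $\psi(\cdot-k_m)$ to all the particles of $\sigma^m$. This leaves the interaction unchanged, and affects the other terms of $\mathcal A$ only on $[k_m+t_1,k_m+t_2]$. The change in $\mathcal A$ is nonnegative, and it converges to
$$\int_{t_1}^{t_2}[L_c(t,q+\psi,\dot q+\dot\psi)-L_c(t,q,\dot q)]\,dt.$$
Hence $q$ is $c$-minimal. ∎

## §3. Proof of theorem 1

**Lemma 3.1.** *Let $c\in J$ and $\epsilon>0$.*

*1) There are an integer $m(c)$ and a continuous function $b_c\ge0$ on $\mathbf R\times S^1$, of integral $1$ and supported in $[-1,2]\times S^1$, with the following property. If a minimizer is $(c,m(c))$-quiet at $k$, then $b_c(t-k,\gamma(t))\equiv0$ for all its particles $\gamma$.*

*2) There is an integer $m=m_\epsilon(c)$ with the following property. If a minimizer is $(c,m)$-quiet at $k$, there are an integer $t\in[k-m,k+m]$ and $p\in\mathcal M(c)$ such that $d_t(\gamma,p)\le\epsilon$ for all its particles $\gamma$.*

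**Proof.** 1) Let $(\tau,\xi)$ be a point missed by $\mathcal G(c)$, and let
$$Q_m=\{(t,x):|t-\tau|\le\tfrac1m,\ |x-\xi|_{S^1}\le\tfrac1m\}.$$
Suppose that, for every $m$, some minimizer is $(c,m)$-quiet at some $k$ and has a particle for which $(t-k,\gamma(t))$ enters $Q_m$. Then proposition 2.5 gives $q\in\mathcal G(c)$ passing through $(\tau,\xi)$, a contradiction. So this fails for some $m=m(c)$, and we take $b_c$ supported in $Q_{m(c)}$.

2) Suppose there is a counterexample for every $m$. Take $q$ from proposition 2.5, and then $n$ and $p$ from lemma 1.2. For large $m$ in the subsequence, the time $k_m+n$ and the orbit $p(\cdot-k_m)$ have the required property, a contradiction. ∎

**Lemma 3.2.** *Let $c',c''\in J$. There are an integer $S=S(c',c'')$ and a continuous function $g=g_{c',c''}$ on $\mathbf R\times S^1$ with the following properties.*

*1) $g$ is supported in $[0,S]\times S^1$, has integral $c''-c'$, and is zero if $c'=c''$.*

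*2) Let $k$ be an integer with $[k,k+S]\subset[0,N]$. Suppose that $\kappa(k)=c'$ and that $f(t,x)=g(t-k,x)$ on this interval. Then $f(t,\gamma(t))=0$ on this interval for every particle $\gamma$ of a minimizer.*

**Proof.** Cover the segment between $c'$ and $c''$ by finitely many intervals $\{c:|c-e|<\frac1{2m(e)}\}$ with centres $e\in J$. Let $\bar m$ be the largest of the corresponding $m(e)$. Choose $n$ so large that $\lambda=(c''-c')/n$ satisfies
$$|\lambda|\le\frac1{2\bar m},\qquad|\lambda|\max b_e\le\frac1{\bar m}\quad\text{for every centre }e.$$
For $j=1,\dots,n$, let $e_j$ be the centre of an interval containing $c'+j\lambda$, and let $k_j=j(\bar m+2)$. Set
$$g(t,x)=\lambda\sum_{j=1}^nb_{e_j}(t-k_j,x),\qquad S=(n+1)(\bar m+2).$$
Point 1) is clear.

In the situation of 2), only the $j$-th summand can be nonzero when $|t-k-k_j|\le\bar m$. For those $t$, the value $\kappa(t)$ lies between $c'+(j-1)\lambda$ and $c'+j\lambda$. So the minimizer is $(e_j,m(e_j))$-quiet at $k+k_j$. By lemma 3.1, the $j$-th summand vanishes along every particle. ∎

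**Proof of theorem 1, formula (1).** We set
$$T(c',c'')=S(c',c'')+1,\qquad T_\epsilon(c)=2m_\epsilon(c)+2,$$
and we use the forcing defined by
$$f(t,x)=\sum_{i\ge0}g_{c_i,c_{i+1}}(t-\lceil t_i''\rceil,x),\qquad\kappa(0)=c_0.$$
The $i$-th summand is supported in $t_i''\le t\le t_{i+1}'$. Hence $f=0$ and $\kappa=c_i$ on $[t_i',t_i'']$. If $c_i=c_\infty$ for large $i$, the terminal cost $u$ is the function of proposition 1.1 for $c_\infty$. Otherwise $u=0$.

Let $\sigma^N$ be the minimizer of lemma 2.1 with horizon $N$ and initial value $M$. On each bounded time interval, for $N$ large, its particles have speeds and accelerations bounded independently of $N$, by lemma 2.2. By lemma 3.2, they solve (2.1) there without the term $f$.

Pass to a subsequence which converges weakly in $H^1$, on bounded intervals, to a path $\sigma$. By (M2) at rational times and the bounds above, $\gamma_z^N\to\gamma_z$ in $C^1_{loc}$ for a.e. $z$. Dominated convergence in the integrated form of (2.1) shows that $\sigma$ solves (ODE). Clearly $\sigma_0=M$.

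Each $(t_i',t_i'')$ contains an interval $[k-m,k+m]$ with $k$ an integer and $m=m_{\epsilon_i}(c_i)$. For large $N$, lemma 3.1 gives an integer $t^N$ in this interval and $p^N\in\mathcal M(c_i)$ such that $d_{t^N}(\gamma_z^N,p^N)\le\epsilon_i$ for a.e. $z$. Along a further subsequence, $t^N$ equals a constant $t_i$, and $p^N$ converges modulo $1$ to some $p\in\mathcal M(c_i)$. In the limit, $d_{t_i}(\sigma,p)\le\epsilon_i$. ∎

It remains to prove (2) for this same $\sigma$. From now on $c=c_\infty$, so that $\ell=L_c$ for large $t$. Let $\Delta(t)$ be the supremum of $d_t(\gamma,\gamma')$ over all $N\ge t$ and all pairs of particles of $\sigma^N$. By lemma 2.4, $\Delta(t)\to0$ as $t\to+\infty$.

Since $w''(0)>0$, there is $\delta\in(0,\frac14)$ such that $w$ increases on $[0,2\delta]$. Fix an integer $a_0$ such that $\ell=L_c$ and $\Delta\le\delta$ for $t\ge a_0$. For integers $a_0\le a<N$ and every curve $\gamma$,
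$$A_a(\gamma)=E_a^N(\gamma)+u(\gamma(a))-(N-a)\alpha(c). \tag{3.1}$$
We write $\vee$ and $\wedge$ for maximum and minimum. At a.e. time, passing from $(\gamma,p)$ to $(\gamma\vee p,\gamma\wedge p)$ at most exchanges the two positions and speeds. Hence, if $p$ is calibrated,
$$E_a^b(\gamma\vee p)+E_a^b(\gamma\wedge p)=E_a^b(\gamma). \tag{3.2}$$

The next lemma says that the cloud cannot pass through a calibrated curve.

**Lemma 3.3.** *Let $a_0\le a<N$ be integers, let $\gamma$ be a particle of $\sigma^N$, and let $p$ be calibrated on $\mathbf R$. If $p(a)<\gamma(a)-\Delta(a)$, then $p\le\gamma+\Delta$ on $[a,N]$. If $p(a)>\gamma(a)+\Delta(a)$, then $p\ge\gamma-\Delta$ on $[a,N]$.*

**Proof.** We prove the first statement; the second is symmetric. Add an integer to each $\gamma_z^N$ so that the resulting curve $\beta_z$ satisfies $|\beta_z-\gamma|\le\Delta$ at time $a$. By continuity and $\Delta<\frac14$, this holds on all of $[a,N]$. The curves $\beta_z$ still form a minimizer, and $\beta_z(a)>p(a)$.

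Replace each $\beta_z$ by $\beta_z\vee p$ on $[a,N]$. The mutual distances, which are at most $2\delta$, do not increase, so neither does the interaction. By (3.1) and (3.2), the rest of $\mathcal A$ decreases by $\int_IE_a^N(\beta_z\wedge p)\,dz$. By minimality, $\beta_z\wedge p$ is calibrated on $[a,N]$ for a.e. $z$.

This curve equals $p$ near $a$, and both solve $\ddot q=-V'(t,q)$. So it equals $p$ on $[a,N]$, and $p\le\beta_z\le\gamma+\Delta$. ∎

**Proof of theorem 1, formula (2).**

**Step 1. Reduction to one curve.** The proof of (2.3) uses only a bound on the speed of $\gamma$ in $[a,a+1]$. We can therefore apply it with $a=a_0$ to the calibrated curve $p_0(\cdot-a_0)$. By (3.1), it shows that $\int_IE_{a_0}^N(\gamma_z^N)\,dz$ is bounded in $N$. By Fatou's lemma, we can fix a label $z$ such that the $\gamma_z^N$ are particles, converge in $C^1_{loc}$ to $\gamma:=\gamma_z$, and
$$\sum_{n\ge a_0}E_n^{n+1}(\gamma)<+\infty. \tag{3.3}$$

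We have $d_t(\sigma,\gamma)\le\Delta(t)\to0$, and $\dot\gamma$ and $\ddot\gamma$ are bounded. By the Ascoli–Arzelà theorem, it is enough to show that $\mathrm{Lim}(c)$ contains every $C^1_{loc}$ limit
$$q=\lim_j\,[\gamma(\cdot+n_j)-l_j],\qquad n_j,l_j\in\mathbf Z,\quad n_1<n_2<\cdots.$$
By (3.3), such a $q$ is calibrated on $\mathbf R$, and so $q\in\mathcal G(c)$. We shall show that $q$ lies in its own $\alpha$- or $\omega$-limit.

**Step 2. The translates of $q$ are ordered.** Let $\mathcal K$ be the $C^1_{loc}$ closure of the set of translates of $q$. Its elements are calibrated and have uniformly bounded speeds. By (3.2), the maximum of two of them is calibrated, hence $C^1$. So two elements which meet are tangent, and therefore equal.

Thus $\mathcal K$ is totally ordered, and $p\mapsto p(0)$ identifies it with a closed, $\mathbf Z$-periodic subset of $\mathbf R$. If $q$ is not isolated in $\mathcal K$, it is a limit of pairwise distinct translates $q(\cdot+n)+l$. Then $|n|\to\infty$, and $q\in\mathrm{Lim}(c)$.

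**Step 3. An isolated $q$ is periodic.** Let $q$ be isolated, and let $q^-<q<q^+$ be its neighbours in $\mathcal K$. The curves $q_j=q(\cdot-n_j)+l_j$ and $q_j^\pm=q^\pm(\cdot-n_j)+l_j$ are again three consecutive elements of $\mathcal K$. Since $\gamma(n_j)-l_j\to q(0)$, for all large $j$ we have
$$q_j^-<\gamma-\Delta\quad\text{and}\quad\gamma+\Delta<q_j^+\qquad\text{at time }n_j. \tag{3.4}$$

Fix a large $j$. For large $N$, (3.4) holds with $\gamma_z^N$ in place of $\gamma$. We apply lemma 3.3 and let $N\to\infty$, obtaining
$$q_j^-\le\gamma+\Delta\quad\text{and}\quad\gamma-\Delta\le q_j^+\qquad\text{on }[n_j,+\infty).$$
For $k>j$, compare this with (3.4) at time $n_k$. We find $q_j^-<q_k^+$ and $q_k^-<q_j^+$. As both triples are consecutive in $\mathcal K$, it follows that $q_k\in\{q_j^-,q_j,q_j^+\}$.

So two of the $q_k$ coincide. This means that $q$ is periodic modulo $1$ with an integer period, and again $q\in\mathrm{Lim}(c)$. ∎

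**Remark 3.4.** The monotonicity of $M$ can be dropped. By Ryff's theorem [13], every $M\in L^2(I)$ equals $M^*\circ G$ for some measure-preserving $G\colon I\to I$. If $\sigma_t$ is the solution constructed for $M^*$, then $\sigma_t\circ G$ starts at $M$, solves (ODE) and satisfies the same estimates.
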